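\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\hx}{{\hat x}}
\newcommand{\hy}{{\hat y}}
\newcommand{\hf}{{\hat f}}
\newcommand{\hm}{{\hat m}}
\newcommand{\hP}{{\hat P}}
\newcommand{\hE}{{\hat E}}
\newcommand{\hk}{{\hat\kappa}}
\newcommand{\ds}{\mathrm d}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title[A short proof of Daurat's laminarity theorem]{Stable manifolds and the Green current on $\mathbb P^2$: a short proof of Daurat's laminarity theorem}
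\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daurat proved that the Green current of an endomorphism of $\PP$ is laminar in the basin of certain attracting sets. We give a short proof. One integration by parts shows that the restriction of the Green current to a compact family of Pesin stable manifolds is uniformly laminar, and that this restriction commutes with intersection by any positive closed current. Neither entropy nor a holonomy invariance theorem is needed. We also recover Daurat's ergodic results.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\PP$ of degree $d\geq2$, let $T$ be its Green current and let $\omega$ be the Fubini--Study form. The Julia set $J_1=\supp T$ is often larger than $J_2=\supp(T\wedge T)$. One then wants to describe the orbit of a point which is typical for the trace measure $\sigma_T=T\wedge\omega$.

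Such a description is available near attracting sets. Let $U\neq\PP$ be an open set with $f(U)\Subset U$, and put
\[
\A=\bigcap_{n\geq0}f^n(U),\qquad \B=\bigcup_{n\geq0}f^{-n}(U).
\]
When $f$ is polynomial and $\A$ is the line at infinity, Bedford and Jonsson \cite{BJ} showed that $T$ is laminar in $\B$ and that its disks lie in stable manifolds. Daurat \cite{Dau} extended this to attracting sets which need not be algebraic. Her conditions are the following.
\begin{itemize}
\item[$(Tub)$] $U$ is a tubular neighbourhood of an irreducible curve $\ell$.
\item[$(Sd_t)$] For some trapping region $U'$ of $\A$ and some $n$, every point has fewer than $d^n$ preimages under $f^n$ in $U'$.
\item[$(SJ)$] For some $c<1$, one has $|\mathrm{Jac}_p f|<c\max(|x|,|y|,|z|)^{2d-2}$ at all $p=[x:y:z]$ near $\A$.
\end{itemize}
We call \emph{saddle measure} an ergodic invariant probability measure whose Lyapunov exponents satisfy $\chi_u>0>\chi_s\geq-\infty$. An \emph{invariant current} is a positive closed $(1,1)$-current $S$ of mass $1$ with $f_*S=d\cdot S$. Like Daurat, we start from the following earlier result, in the form recalled in \cite[Theorem 1.1]{Dau}.

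\begin{theorem}[\cite{Dinh,Dau14,DT}]\label{known}
Assume $(Tub)$, and $(Sd_t)$ or $(SJ)$. Then:
\begin{itemize}
\item[$(C_1)$] exactly one invariant current $T^u$ is supported in $U$;
\item[$(C_2)$] the measure $\nu=T\wedge T^u$ is mixing and has entropy $\log d$;
\item[$(C_3)$] every ergodic measure of entropy $\log d$ on $\A$ is a saddle measure.
\end{itemize}
\end{theorem}

Our aim is to give simpler proofs of the main results of \cite{Dau}. The first one concerns $\nu$.

\begin{theorem}[{\cite[Theorem 1.2]{Dau}}]\label{ergodic}
Assume $(Tub)$, and $(Sd_t)$ or $(SJ)$. Then:
\begin{itemize}
\item[(a)] $\nu$ is the only measure of maximal entropy $\log d$ in $\B$;
\item[(b)] the measures $d^{-n}\sum_{\kappa\in\B,\ f^n(\kappa)=\kappa}\delta_\kappa$ converge to $\nu$;
\item[(c)] the conditional measures of $\nu$ on unstable manifolds are the normalized slices of $T$.
\end{itemize}
\end{theorem}

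The other two concern laminarity. This property was obtained by Forn\ae ss and Sibony \cite{FS2} in a uniformly hyperbolic setting, and by de Th\'elin \cite{dT1} outside $J_2$ for post-critically finite maps. Dujardin \cite{Duj2} showed that it can fail outside $J_2$. Write $W^s(x)$ for the set of $y$ such that $\operatorname{dist}(f^ny,f^nx)\to0$ exponentially fast, and $\B_\nu$ for the set of $y$ such that $\frac1n\sum_{j<n}\delta_{f^jy}\to\nu$.

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{Dau}}]\label{saddle}
Let $f$ be any endomorphism of degree $d\geq2$, and let $T^u$ be an invariant current such that $\nu=T\wedge T^u$ is a saddle measure. There is a non-zero laminar current $T^s\leq T$, subordinate to the stable manifolds of points of $\supp\nu$, such that $W^s(x)\subset\supp T^s$ for $\nu$-almost every $x$. Moreover $\sigma_T(\B_\nu)>0$.
\end{theorem}

In \cite{Dau} it is also assumed that $\nu$ has entropy $\log d$ and that $\supp\nu\cap J_2=\emptyset$. We need neither assumption. The central result is the following.

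\begin{theorem}[{\cite[Theorem 1.5 and Corollary 1.6]{Dau}}]\label{basin}
Assume $(Tub)$, and $(Sd_t)$ or $(SJ)$. Then $T$ is laminar in $\B$, subordinate to the stable manifolds of points of $\supp\nu$, and $\sigma_T$-almost every point of $\B$ belongs to $\B_\nu$.
\end{theorem}

The only earlier proof that we know is Daurat's, which follows Bedford, Lyubich and Smillie \cite{BLS}. It identifies the conditional measures of $\nu$ by entropy theory, and proves holonomy invariance with the Koebe and Morse theorems. These two facts give a lower bound for the number of tubes in a Pesin box, hence a non-zero laminar piece of $T$, which is then pulled back.

We bypass these steps. For a compact family $\Lc$ of local stable manifolds, we show directly that $\one_\Lc T$ is uniformly laminar, has a continuous potential, and satisfies
\begin{equation}\label{key}
(\one_\Lc T)\wedge S=\one_\Lc\,(T\wedge S)\qquad\text{for every positive closed $(1,1)$-current $S$ on }\PP.
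\end{equation}
The reason is simple. If $G$ is a potential of $T$, then $d^{-n}G\circ f^n$ is one too, and in the coordinates $(z\circ f^n,w)$ the function $G\circ f^n$ hardly depends on $w$. Forgetting this dependence gives a uniformly laminar current, and the total error is controlled by the intersection number $\int S\wedge f^{n*}\omega$. Formula \eqref{key} says that $\one_\Lc(T\wedge S)$ is continuous in $S$. This transfers information from $\nu$ to $\sigma_T$, and Theorem \ref{basin} follows in a few lines.

The closest statement known to us is due to Dujardin \cite{Duj1}: a strongly approximable laminar current is uniformly laminar on each flow box. There, laminarity is part of the hypothesis. Our ingredients are classical. Inverse branches are played against degrees as in Briend--Duval \cite{BD}, and integration by parts against $G\circ f^n$ is used for instance in \cite{dT2,Dinh}.

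Section \ref{prelim} contains background. Theorems \ref{saddle} and \ref{basin} are proved in Sections \ref{secsaddle} and \ref{secbasin}. Sections \ref{seccond} to \ref{secuniq}, which are not needed for laminarity, prove Theorem \ref{ergodic}. We finish with some remarks.

\section{Preliminaries}\label{prelim}

\subsection{Currents}
See \cite{DS} for the facts in this paragraph. Let $\Cc$ be the compact convex set of positive closed $(1,1)$-currents of mass $1$ on $\PP$. Smooth forms are dense in $\Cc$, and $\Lambda=d^{-1}f_*$ acts continuously on it. We have $f^*T=d\cdot T$ and $T=\omega+\ddc g$, where $g$ is H\"older continuous with some exponent $\alpha\leq1$. Hence $\sigma_T$ does not charge curves, and the slice of $T$ by a line gives mass $O(\varrho^\alpha)$ to disks of radius $\varrho$. In an affine chart, $T=\ddc G$ with $G=g+\frac12\log(1+|x|^2)$. If $u$ is continuous and plurisubharmonic, then $\langle\ddc u\wedge S,\psi\rangle=\langle S,u\,\ddc\psi\rangle$ is continuous in $S$. Finally, $f_*(T\wedge S)=T\wedge\Lambda S$.

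\begin{defi}[\cite{BLS}]
A current is \emph{uniformly laminar} if locally, in suitable coordinates, it is an integral $\int[\Gamma_p]\,\ds\tau(p)$ of disjoint holomorphic graphs. It is \emph{laminar} if it is a non-decreasing limit of currents $\sum_QS_Q$, where the $Q$ are disjoint open sets biholomorphic to the bidisk and $S_Q$ is uniformly laminar in $Q$. It is \emph{subordinate} to a family of sets if each graph lies in one of them.
\end{defi}

\subsection{Lyapunov charts}
From now on $m$ is a saddle measure and $(\hat{\mathbb P}^2,\hf,\hm)$ is its natural extension, whose points are the full orbits $\hx=(x_k)_{k\in\mathbb Z}$. A positive measurable function $u$ is \emph{tempered} if $\log u(\hf^k\hx)=o(|k|)$ almost everywhere. By the theorems of Birkhoff and Poincar\'e, this holds when $\log^+(u/u\circ\hf)$ is integrable. By Fubini's theorem we can choose an affine chart $\C^2$, with Euclidean norm $|\cdot|$, in which $\log^+|x|\in L^1(m)$. We write $\|\cdot\|$ for the maximum norm.

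The next two lemmas are standard Pesin theory \cite{Kat,New}. We include the proofs because $\chi_s=-\infty$ is allowed.

\begin{lemma}
There are $\lambda\in(0,1)$, a tempered function $r$, and a measurable family of affine maps $\phi_\hx$ with $\phi_\hx(0)=x_0$ and $r(\hx)\|v\|\leq|D\phi_\hx v|\leq\|v\|$, such that on $\overline\D^2$
\begin{equation}\label{chart}
\phi_{\hf\hx}^{-1}\circ f\circ\phi_\hx(\xi,\eta)=(a\xi,c\eta)+R(\xi,\eta),
\end{equation}
where $|a|^{-1}\leq\lambda^2$, $|c|\leq\lambda^2$, $R(0)=0$ and $\operatorname{Lip}R\leq(\lambda-\lambda^2)/2$.
\end{lemma}

\begin{proof}
Take a measurable orthonormal frame $(e_1,e_2)$ with $e_2$ in the Oseledets stable direction. In this frame $Df$ is triangular, and its diagonal entries satisfy $\int\log|a_1|\,\ds m=\chi_u$ and $\int\log|a_2|\,\ds m=\chi_s$. Choose $\lambda<1$ with $\max(-\chi_u,\chi_s)<3\log\lambda$. Put $b_1=\lambda^{-3}|a_1|^{-1}$, $b_2=\lambda^{-3}|a_2|$ and $A_i=\sup_{k\geq0}\prod_{0\leq j<k}b_i(x_j)$. Then $A_i$ is finite and $A_i=\max(1,b_i\,A_i\circ\hf)$, so $A_i$ is tempered. Set
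\[
\phi_\hx(\xi,\eta)=x_0+\rho^3A_1\,\xi e_1+\rho^2A_2^{-1}\eta e_2,
\]
where the function $\rho\leq1$ satisfies $\rho\circ\hf^{\pm1}\geq\lambda^{1/3}\rho$. The bounds on $a$ and $c$ follow. The first two derivatives of $f$ have tempered bounds on a ball of tempered radius around $x_0$. So $D\phi_\hx$, as well as the off-diagonal entry and the second derivatives in \eqref{chart}, are at most $\rho$ times a tempered function independent of $\rho$. It suffices to take $\rho=\inf_k\lambda^{-|k|/3}u\circ\hf^k$ with $u$ tempered and small enough.
\end{proof}

We say that an orbit $(y_j)$ \emph{follows} $\hx$ on an interval of times if, on this interval, $y_j=\phi_{\hf^j\hx}(v_j)$ with $v_j=(\xi_j,\eta_j)\in\D^2$.

\begin{lemma}\label{bvp}
For each value of $(\xi_n,\eta_0)\in\D^2$, exactly one orbit segment follows $\hx$ on $[0,n]$. It depends holomorphically on this value, and two such segments satisfy
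\begin{equation}\label{two}
\|v_j-v_j'\|\leq\max\bigl(\lambda^j|\eta_0-\eta_0'|,\ \lambda^{n-j}|\xi_n-\xi_n'|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The segments are the fixed points of the holomorphic $\lambda$-contraction
\[
\xi_j\leftarrow a_j^{-1}\bigl(\xi_{j+1}-R^1_j(v_j)\bigr),\qquad \eta_{j+1}\leftarrow c_j\eta_j+R_j^2(v_j)\qquad(0\leq j<n)
\]
of the closed unit polydisk. If $|\xi_j-\xi'_j|\geq|\eta_j-\eta'_j|$, the same holds at time $j+1$, and $|\xi_{j+1}-\xi'_{j+1}|\geq\lambda^{-1}|\xi_j-\xi'_j|$. Otherwise $|\eta_{j+1}-\eta'_{j+1}|\leq\lambda|\eta_j-\eta'_j|$. This gives \eqref{two}, and comparison with the zero solution gives $v_j\in\D^2$.
\end{proof}

Let $n\to\infty$. The points following $\hx$ on $[0,\infty)$ form a holomorphic disk $W^s_{loc}(\hx)$, parametrized by $\eta_0$. The full orbits following $\hx$ on $(-\infty,0]$ form a disk $W^u_{loc}(\hx)$, parametrized by $\xi_0$. These disks are contracted at rate $\lambda$, in forward and backward time respectively, while the charts shrink subexponentially. This has two consequences.
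\begin{itemize}
\item[(P1)] $W^s(x_0)=\bigcup_{k\geq0}f^{-k}W^s_{loc}(\hf^k\hx)$.
\item[(P2)] Two sets $f^{-k}W^s_{loc}(\hx)$ and $f^{-l}W^s_{loc}(\hx')$ coincide near any common point $y$, and so do two local unstable manifolds.
\end{itemize}
For (P2), note that if $y'\to y$ in the second set, then $\sup_{j\geq l}\lambda^{-j}|f^jy'-f^jy|\to0$, so that $f^ky'$ follows $\hx$. The unstable case is the same.

\subsection{Inverse branches}
Choose generic unitary coordinates $(z,w)$ on $\C^2$. By Fubini's theorem, $\log|\ds w(e^s)|$ and $\log|\ds z(e^u)|$ are integrable, where $e^s$ and $e^u$ are unit tangent vectors to the local manifolds at $x_0$. A holomorphic map $p:\D\to\D$ fixing $0$ has an inverse branch on the disk of radius $|p'(0)|^2/6$. After decreasing the tempered function $r$, we may therefore assume that $r(\hx)\leq(1+|x_0|)^{-1}$ and that:
\begin{itemize}
\item $W^s_{loc}(\hx)$ contains a graph $w\mapsto\gamma^s_\hx(w)\in\C^2$ through $x_0$ over the disk $D(w(x_0),3r(\hx))$;
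\item $W^u_{loc}(\hx)$ contains a graph $z\mapsto\hat\gamma^u_\hx(z)$ through $\hx$ over $D(z(x_0),3r(\hx))$.
\end{itemize}
We write $\gamma^u_\hx(z)$ for the point at time $0$ of the orbit $\hat\gamma^u_\hx(z)$. By the Schwarz lemma and analytic continuation, we also have:
\begin{itemize}
\item[(P3)] the points of $W^{s/u}_{loc}(\hx)$ whose parameter has modulus less than $r(\hx)$ lie on these graphs, over the disks of radius $r(\hx)$.
\end{itemize}
Fix an invariant set of full measure of \emph{regular} orbits, for which all of this holds, which lie in $\supp m$, and whose empirical measures tend to $m$. Put
\[
\Phi_n=(z\circ f^n,\,w),
\]
and denote by $(t,s)$ the coordinates in the target. An \emph{inverse branch} is a holomorphic map $h$ on a bidisk with $\Phi_n\circ h=\mathrm{id}$. Two distinct inverse branches on the same bidisk have disjoint images, and by B\'ezout's theorem there are at most $d^n$ of them.

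\begin{lemma}\label{branch}
Suppose that $n$ is larger than a constant depending on $\lambda$, and that $r(\hx)$ and $r(\hf^n\hx)$ are at least $\lambda^{n/4}$. On $Q=D(z(x_n),r(\hf^n\hx))\times D(w(x_0),r(\hx))$ there is an inverse branch $h=h_{\hx,n}$, whose values follow $\hx$ on $[0,n]$, such that
\begin{equation}\label{close}
|h(t,s)-\gamma^s_\hx(s)|\leq\lambda^{n/2},\qquad |f^nh(t,s)-\gamma^u_{\hf^n\hx}(t)|\leq\lambda^{n/2}.
\end{equation}
For $(t,s)\in Q$, the set $h(Q)$ contains $\gamma^s_\hx(s)$ and the point at time $-n$ of $\hat\gamma^u_{\hf^n\hx}(t)$.
\end{lemma}

\begin{proof}
For $(t,s)\in3Q$, let $\xi_n$ and $\eta_0$ be the parameters of $\hat\gamma^u_{\hf^n\hx}(t)$ and $\gamma^s_\hx(s)$, and let $y(t,s)$ be the initial point given by Lemma \ref{bvp}. By \eqref{two}, the map $y$ satisfies \eqref{close} with $2\lambda^n$ on the right. Hence $\|\Phi_n\circ y-\mathrm{id}\|\leq2\lambda^n$ on $3Q$. By Cauchy's estimates, $\Phi_n\circ y-\mathrm{id}$ is $O(\lambda^{3n/4})$-Lipschitz on $2Q$. So each point of $Q$ has a unique preimage under $\Phi_n\circ y$ in $2Q$, at distance at most $2\lambda^n$. Set $h=y\circ(\Phi_n\circ y)^{-1}$. Then \eqref{close} holds, because $\gamma^s$ and $\gamma^u$ are $O(\lambda^{-n/4})$-Lipschitz there.

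The orbit of $p=\gamma^s_\hx(s)$ has $\|v_n\|\leq\lambda^n$. Thus $\Phi_n(p)\in Q$, and $p\in y(Q)$ by (P3). Hence $p=h(\Phi_n(p))$. The last case is symmetric.
\end{proof}

Fix $\varepsilon>0$ with $e^{6\varepsilon}\max(\lambda^{\alpha/2},d^{-1/2})<1$.

\begin{defi}
A \emph{block} is a compact set $\hP$ of regular orbits such that, for some $r_0>0$:
\begin{itemize}
\item $r(\hf^{\pm n}\hx)\geq r_n:=r_0e^{-\varepsilon n}$ for all $\hx\in\hP$ and $n\geq0$;
\item the points $x_0$ lie in an open bidisk $D^u\times D^s$ of radius at most $r_0/10$;
\item $\phi_\hx$, $\phi_{\hf\hx}$, $\gamma^s_\hx|_{3D^s}$ and $\hat\gamma^u_\hx|_{3D^u}$ depend continuously on $\hx\in\hP$.
\end{itemize}
\end{defi}

By Lusin's theorem, countably many blocks cover almost every orbit. For large $n$, Lemma \ref{branch} applies on $\hP$ and on $\hf^{-n}\hP$. No product structure is required.

We use one global estimate. Consider a family of inverse branches of $\Phi_n$ whose images cover each point a bounded number of times, with $|h|$ and $|f^nh|$ of size $O(r_n^{-1})$. For smooth $S\in\Cc$ we have $\int S\wedge f^{n*}\omega=d^n$ and $\int S\wedge\omega=1$. Since $\ddc|x|^2\leq C(1+|x|)^4\omega$, it follows that, uniformly in $S$,
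\begin{equation}\label{mass}
\sum_h\int h^*S\wedge\ddc|t|^2=O(r_n^{-4}d^n),\qquad \sum_h\int h^*S\wedge\ddc|s|^2=O(r_n^{-4}).
\end{equation}

\section{Proof of Theorem \ref{saddle}}\label{secsaddle}

\subsection{Restriction to a stable lamination}
Given a block $\hP$, put $\Lc=\bigcup_{\hx\in\hP}\gamma^s_\hx(D^s)$. This set is closed in $\Omega=\C\times D^s$. By (P2), its graphs are disjoint or equal.

\begin{theorem}\label{restriction}
In $\Omega$, the current $\one_\Lc T$ is an integral of the graphs of $\Lc$. It has a continuous potential and satisfies \eqref{key}.
\end{theorem}

\begin{proof}
Let $w_0$ be the centre of $D^s$, let $L=\{w=w_0\}$, and let $\tau=T\wedge[L]$. For $p\in\Lc\cap L$, let $\Gamma_p=\{z=\zeta_p(w)\}$ be the stable graph through $p$.

\emph{Step 1: laminar approximations.}
For large $n$, cover $\C$ by disks $\Delta_i$ of radius $r_n/10$ with bounded overlap. Take a partition of unity with $\supp\chi_i\subset\frac12\Delta_i$ and $\|\chi_i\|_{C^k}=O(r_n^{-k})$. Let $H_i$ be the set of restrictions to $\Delta_i\times3D^s$ of the branches $h_{\hx,n}$, for those $\hx\in\hP$ with $\Delta_i\subset D(z(x_n),r_n)$. Define the smooth function
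\[
\theta_n=\sum_i\sum_{h\in H_i}h_*\chi_i
\]
on $\Omega$, where $h_*\chi_i$ equals $\chi_i(z\circ f^n)$ on the image of $h$ and $0$ elsewhere. For fixed $i$ the images are disjoint, so $0\leq\theta_n\leq1$. If $p=\gamma^s_\hx(s)$, then $|f^np-x_n|\leq\lambda^n$ and $p$ lies in the image of $h_{\hx,n}$. Hence $\theta_n=1$ on $\Lc$. By \eqref{close}, $\theta_n$ vanishes at distance more than $\lambda^{n/2}$ from $\Lc$. Thus $\theta_n\to\one_\Lc$ at every point of $\Omega$.

Through $p=h(t,w_0)\in L$ passes the graph $\Gamma_p^n=h(\{t\}\times3D^s)$, which we write as $\{z=\zeta^n_p(w)\}$. These graphs are regular pieces of level curves of the single function $z\circ f^n$, so they are disjoint or equal. By \eqref{close}, $|\zeta^n_p-\zeta_p|\leq\lambda^{n/2}$ when $p\in\Lc\cap L$. Put
\[
T_n=\int[\Gamma^n_p]\,\theta_n(p)\,\ds\tau(p).
\]

\emph{Step 2: integration by parts.}
Let $G_h=G\circ f^n\circ h$ and $G_h^0(t,s)=G_h(t,w_0)$. Since $h^*T=d^{-n}\ddc G_h$, we have
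\[
\theta_nT=d^{-n}\sum_{i,h}h_*(\chi_i\,\ddc G_h),\qquad T_n=d^{-n}\sum_{i,h}h_*(\chi_i\,\ddc G_h^0).
\]
By \eqref{close}, $G_h-G_h^0=O(\lambda^{\alpha n/2})$. Let $\psi$ be a test function on $\Omega$. The maps $h$ are uniformly bounded, so Cauchy's estimates give $\|\chi_i\cdot\psi\circ h\|_{C^2}=O(r_n^{-2})$. By \eqref{mass}, uniformly for smooth $S\in\Cc$,
\begin{equation}\label{ipp}
\langle\theta_nT-T_n,\psi S\rangle=d^{-n}\sum_{i,h}\int(G_h-G^0_h)\,\ddc(\chi_i\cdot\psi\circ h)\wedge h^*S=O(\lambda^{\alpha n/2}r_n^{-6}).
\end{equation}
This tends to $0$ by the choice of $\varepsilon$.

\emph{Step 3: the potentials.}
We have $T_n=\ddc u_n$, where
\[
u_n=\int\log|z-\zeta^n_p(w)|\,\theta_n(p)\,\ds\tau(p).
\]
We claim that the $u_n$ are continuous and converge locally uniformly on $\Omega$ to
\[
u=\int_{\Lc\cap L}\log|z-\zeta_p(w)|\,\ds\tau(p).
\]
For a large constant $M$ and $p\neq q$, the function $\log(M/|\zeta^n_p-\zeta^n_q|)$ is positive and harmonic on $3D^s$. Harnack's inequality gives the usual H\"older bound for holomorphic motions (compare \cite{MSS}):
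\[
|p-q|^2\leq M|\zeta_p^n(w)-\zeta_q^n(w)|\qquad(w\in D^s).
\]
So the set of $p$ with $|z-\zeta^n_p(w)|<\varrho$ has diameter $O(\varrho^{1/2})$ and $\tau$-measure $O(\varrho^{\alpha/2})$. Replacing $\log|\cdot|$ by $\log\max(|\cdot|,\delta)$ therefore changes $u_n$ by at most $C\int_0^\delta\varrho^{\alpha/2-1}\ds\varrho$, uniformly in $n$. The same holds for $u$. The truncated integrals are continuous, and they converge locally uniformly by Step 1 and dominated convergence. This proves the claim.

The left side of \eqref{ipp} equals $\langle T\wedge S,\theta_n\psi\rangle-\langle S,u_n\,\ddc\psi\rangle$. This is continuous in $S$, so the bound holds for all $S\in\Cc$. Letting $n\to\infty$, we get $\one_\Lc(T\wedge S)=\ddc u\wedge S$. Since this holds for all smooth $S\in\Cc$, we also get $\one_\Lc T=\ddc u=\int_{\Lc\cap L}[\Gamma_p]\,\ds\tau(p)$.
\end{proof}

\subsection{The current $T^s$}
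Choose blocks $\hP_k$ covering $\hm$-almost every orbit, with laminations $\Lc_k\subset\Omega_k$. After a slight decrease of the radii, the compact sets $\overline{\Lc_k}\setminus\Lc_k\subset\C\times\partial D^s_k$ are $\sigma_T$-null. Put
\[
X=\bigcup_{j,k\geq0}f^{-j}(\Lc_k),\qquad T^s=\one_XT.
\]
Then $m(\bigcup_k\Lc_k)=1$ and $f^{-1}X\subset X$. Each point of $X$ is asymptotic to a regular orbit, so $X\subset\B_m$.

\begin{prop}\label{glue}
The current $T^s$ is laminar and subordinate to the stable manifolds of points of $\supp m$.
\end{prop}

\begin{proof}
Let $X_N$ be the union of the $f^{-j}\Lc_k$ with $j,k\leq N$. Let $Z_N$ be the union of the corresponding sets $f^{-j}(\overline{\Lc_k}\setminus\Lc_k)$ and of the critical set of $f^N$. It is compact, and it is $\sigma_T$-null because $f^*T=d\cdot T$.

Near a point $y\notin Z_N$, the set $X_N$ is the union of those $f^{-j}\Lc_k$ which contain $y$. Each of them is a lamination near $y$, and by Theorem \ref{restriction} the restriction of $T$ to it is an integral of its leaves. By (P2), in a small bidisk adapted to their common leaf through $y$, these laminations form one family of disjoint graphs. Counting each graph once, we see that $\one_{X_N}T$ is uniformly laminar outside $Z_N$.

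Up to a null set, the complement of $Z_N$ is a disjoint union of open dyadic cubes of a generic grid. Each cube is a product of two squares, so it is biholomorphic to the bidisk. Since $\one_{X_N}T$ increases to $T^s$, this current is laminar. Its disks lie in the sets $f^{-j}W^s_{loc}(\hx)\subset W^s(x_{-j})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{saddle}]
Take $m=\nu$. By \eqref{key}, $(\one_{\Lc_k}T)\wedge T^u=\one_{\Lc_k}\nu$. Hence $T^s\neq0$ and $\sigma_T(\B_\nu)\geq\sigma_T(X)>0$. It also follows that $\nu$-almost every point of $\Lc_k$ lies in the support of $\one_{\Lc_k}T$ in $\Omega_k$, which is a union of graphs.

For almost every $\hx$ there are therefore an index $k$ and infinitely many $n$ such that $\hf^n\hx\in\hP_k$ and the graph through $x_n$ lies in this support. Let $y\in W^s(x_0)$. By (P1) and (P3), $f^ny$ lies on this graph when such an $n$ is large. The map $f^n$ is open and $T^s\geq d^{-n}f^{n*}(\one_{\Lc_k}T)$, so $y\in\supp T^s$.
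\end{proof}

\section{Proof of Theorem \ref{basin}}\label{secbasin}

We use $(C_1)$ through the following standard observation; see \cite[Proposition 4.7]{Dinh}.

\begin{lemma}\label{cesaro}
Assume $(C_1)$. If $S_0\in\Cc$, every cluster value $S$ of $\frac1n\sum_{j<n}\Lambda^jS_0$ satisfies $S\geq(T\wedge S_0)(\B)\,T^u$.
\end{lemma}

\begin{proof}
Let $0\leq\theta\leq1$ be a test function on $\B$. The supports of the currents $\Lambda^j(\theta S_0)\leq\Lambda^jS_0$ accumulate only on $\A$, and their masses tend to $c=\langle T\wedge S_0,\theta\rangle$. For a smooth $1$-form $\beta$, the Cauchy--Schwarz inequality gives $d^{-j}\langle S_0,\ds\theta\wedge f^{j*}\beta\rangle=O(d^{-j/2})$. So the cluster values of their Ces\`aro means are closed and fixed by $\Lambda$. By $(C_1)$ they equal $cT^u$. Thus $S\geq cT^u$, and we let $\theta$ increase to $\one_\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basin}]
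By $(C_2)$ and $(C_3)$ we may take $m=\nu$. Then $X\subset\B\cap\B_\nu$. By Proposition \ref{glue}, it is enough to show that $\sigma_T(X)\geq\sigma_T(\B)$.

Given $\delta>0$, choose finitely many disjoint compact sets $K_k\subset\Lc_k$ of total $\nu$-measure at least $1-\delta$. Choose test functions $0\leq\psi_k\leq1$ on $\Omega_k$, with disjoint supports, equal to $1$ on $K_k$. The function $\Psi=\sum_k\psi_k\one_{\Lc_k}$ satisfies $\Psi\circ f^j\leq\one_X$ for all $j\geq0$. Hence
\[
\langle T\wedge\Lambda^j\omega,\Psi\rangle=\int\Psi\circ f^j\,\ds\sigma_T\leq\sigma_T(X).
\]
By Theorem \ref{restriction}, the map $S\mapsto\langle T\wedge S,\Psi\rangle$ is continuous on $\Cc$. Taking for $S$ a cluster value of $\frac1n\sum_{j<n}\Lambda^j\omega$ and using Lemma \ref{cesaro}, we obtain
\[
\sigma_T(X)\geq\langle T\wedge S,\Psi\rangle\geq\sigma_T(\B)\int\Psi\,\ds\nu\geq(1-\delta)\,\sigma_T(\B).\qedhere
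\]
\end{proof}

\section{Conditional measures on unstable manifolds}\label{seccond}

We now run the same computation backwards in time. The \emph{plaques} of a block $\hP$ are the maps $W=\hat\gamma^u_\hx$ with $\hx\in\hP$. They form a compact set $K$. By (P2), the map $(W,t)\mapsto W(t)$ identifies $K\times D^u$ with a set $\hat\Lc$ of orbits. Let $\tau_W=\ddc(G\circ\gamma^u_\hx)$ be the slice of $T$ on $W(D^u)$. It is non-zero, because a disk on which $T$ vanishes has a normal family of iterates \cite{FS1}, whereas $e^u$ is expanded exponentially.

\begin{prop}\label{cond}
If the saddle measure $m$ equals $T\wedge S$ for some $S\in\Cc$, then $\hm|_{\hat\Lc}=\int_K\tau_W\,\ds\mu(W)$ for some measure $\mu$ on $K$.
\end{prop}

This is Theorem \ref{ergodic}(c). As usual, the statement for any measurable partition subordinate to unstable manifolds follows by restriction and normalization.

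\begin{proof}
For a continuous function $F$ on $K$ and test functions $\psi_1,\psi_2$ on $D^u$, put
\[
v(W,t)=F(W)\bigl(\tau_W(\psi_2)\psi_1(t)-\tau_W(\psi_1)\psi_2(t)\bigr),
\]
and extend $v$ by $0$ outside $\hat\Lc$. It suffices to prove that $\int v\,\ds\hm=0$. Indeed, the conditional measures then satisfy $\hm_W(\psi_1)\tau_W(\psi_2)=\hm_W(\psi_2)\tau_W(\psi_1)$ almost surely, so they are proportional to $\tau_W$.

Keep the $\Delta_i$ and $\chi_i$ of Section \ref{secsaddle}. Let $H_i$ now be the set of restrictions to $3D^u\times\Delta_i$ of the branches $h_{\hf^{-n}\hx,n}$, for $\hx\in\hP$ with $\Delta_i\subset D(w(x_{-n}),r_n)$. For each $h\in H_i$ choose one such $\hx$, call $W_h$ its plaque, and put $v_h=v(W_h,\cdot)$ and $G_h^0=G\circ\gamma^u_\hx$. The functions
\[
V_n=\sum_{i,h}h_*\bigl(v_h(t)\chi_i(s)\bigr)
\]
are smooth on $\PP$ and uniformly bounded. If an orbit $\hy$ has $y_{-n}=h(t,s)$, then its distance to $W_h(t)$ is uniformly $o(1)$, by \eqref{close} and \eqref{two}. If $\hy\in\hat\Lc$, the weights $\chi_i$ which occur at $y_{-n}$ add up to $1$, by the last assertion of Lemma \ref{branch}. Hence $V_n(y_{-n})\to v(\hy)$ for every $\hy$. By invariance,
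\[
\int v\,\ds\hm=\lim_{n\to\infty}\langle T\wedge S,V_n\rangle .
\]

It remains to bound $\langle T\wedge S,V_n\rangle$ uniformly in $S\in\Cc$, and for this we may assume that $S$ is smooth. As in \eqref{ipp},
\[
\langle T\wedge S,V_n\rangle=d^{-n}\sum_{i,h}\int G^0_h(t)\,\ddc(v_h\chi_i)\wedge h^*S+O(\lambda^{\alpha n/2}r_n^{-6}).
\]
The $2$-form $G_h^0\,\ddc v_h$ has integral $\tau_{W_h}(v_h)=0$. So it equals $\ds\beta_h$, where the $1$-forms $\beta_h$ are continuous, uniformly bounded and compactly supported in $3D^u$. By Stokes' theorem we may replace the term $\chi_iG^0_h\,\ddc v_h$ of the integrand by $-\ds\chi_i\wedge\beta_h$. The form paired with $h^*S$ then has coefficients $O(r_n^{-2})$ and no term in $\ds t\wedge\ds\bar t$. By the Cauchy--Schwarz inequality and \eqref{mass}, the sum of the integrals is $O(r_n^{-6}d^{n/2})$. Hence $\langle T\wedge S,V_n\rangle\to0$.
\end{proof}

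\section{Equidistribution of periodic points}\label{secper}

As in \cite{BLS2,Dau}, a lower bound comes from a closing lemma and mixing. As in \cite{Dau}, an upper bound comes from the Lefschetz formula. We replace holonomy invariance and product structure by sorting the plaques according to their mass.

\begin{prop}\label{lower}
Let $m=T\wedge S$ be a mixing saddle measure. Every open set $\hat O$ of orbits contains at least $(\hm(\hat O)-o(1))\,d^n$ fixed points of $\hf^n$.
\end{prop}

\begin{proof}
Fix a block $\hP$, and $\delta>0$ such that $2\delta$ is less than $r_0^2$ and less than the distance from $\{z(x_0):\hx\in\hP\}$ to $\partial D^u$. If $\hx$ and $\hf^n\hx$ lie in $\hP$ and are close enough, independently of $n$, there is an orbit $\hk=\hf^n\hk$ with
\begin{equation}\label{shadow}
|\kappa_j-x_j|\leq\delta\lambda^{\min(j,n-j)}\qquad(0\leq j\leq n).
\end{equation}
This is Katok's closing lemma \cite{Kat}. To obtain it here, use the chart $\phi_{\hf^n\hx}$ at time $0$. This changes the first map \eqref{chart} by a $C^1$-small term on $\frac12\overline\D^2$. The contraction of Lemma \ref{bvp}, with indices modulo $n$, then has a small fixed point, to which we apply \eqref{two}.

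By inner regularity, it suffices to find $(\hm(\hE)-o(1))d^n$ such orbits in any neighbourhood of a compact set $\hE\subset\hP$ which is small enough for the closing lemma. Let $\delta'>0$. By Proposition \ref{cond}, we can choose finitely many disjoint compact sets $K_l\subset K$, of arbitrarily small diameter, with two properties. On each $K_l$, the mass $\tau_W(\hE)$ is positive and constant up to a factor $1+\delta'$. The parts $\hE_l$ of $\hE$ lying on the plaques of $K_l$ have positive measures, whose sum is at least $\hm(\hE)-\delta'$.

Let $\hE_{l,\hk}$ be the set of $\hx\in\hE_l\cap\hf^{-n}\hE_l$ which satisfy \eqref{shadow}. Suppose that $\hx,\hy\in\hE_{l,\hk}$ lie on one plaque $W$. Then $\hy$ follows $\hx$ on $(-\infty,0]$. It also follows $\hx$ on $[0,n]$, since
\[
|y_j-x_j|\leq2\delta\lambda^{\min(j,n-j)}<r_0\,r(\hf^j\hx).
\]
By (P3), $\hf^n\hy$ lies on the plaque $W'$ of $\hf^n\hx$. The map $\hf^n$ is injective and multiplies slices of $T$ by $d^n$, so
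\[
\tau_W(\hE_{l,\hk})\leq d^{-n}\tau_{W'}(\hE)\leq(1+\delta')d^{-n}\tau_W(\hE).
\]
Proposition \ref{cond} gives $\hm(\hE_{l,\hk})\leq(1+\delta')d^{-n}\hm(\hE_l)$. These sets cover $\hE_l\cap\hf^{-n}\hE_l$, whose measure tends to $\hm(\hE_l)^2$. So at least $(\hm(\hE_l)-o(1))d^n/(1+\delta')$ of them are non-empty.

Let $\hy$ be a limit, as $n\to\infty$, of the corresponding orbits $\hk$. By \eqref{shadow}, there are $\hx,\hx'\in\hE_l$ with $|y_k-x_k|\leq\delta\lambda^k$ and $|y_{-k}-x'_{-k}|\leq\delta\lambda^k$ for all $k\geq0$. Thus $\hy$ lies on the plaque of $\hx'$, and different indices $l$ give different orbits $\hk$ for large $n$. If $\hx$ and $\hx'$ had the same plaque, \eqref{two} would force $\hy=\hx$. By compactness, $\hy$ lies in the given neighbourhood of $\hE$ when the $K_l$ are small enough. We conclude by summing over $l$ and letting $\delta'\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}(b)]
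The periodic points of $\B$ lie in $U$. By Proposition \ref{lower}, it is enough to show that the number $N_n$ of fixed points of $f^n$ in $U$ is at most $(1+o(1))d^n$. These points are isolated \cite{DS}, so they have positive index. The set $U$ retracts by deformation on $\ell$, and $H_2(U,\mathbb Q)\simeq H_2(\PP,\mathbb Q)$. Since $f(U)\Subset U$, the Lefschetz--Hopf formula \cite[VII.6]{Dold} gives
\[
N_n\leq1-\operatorname{tr}A^n+d^n,
\]
where $A$ is the action of $f$ on $H_1(U,\mathbb Q)$. Suppose that $A$ has an eigenvalue of modulus at least $d$. Choose $n\to\infty$ such that the arguments of the $n$-th powers of all non-zero eigenvalues tend to $0$. Then $\operatorname{tr}A^n\geq d^n/2$, which contradicts Proposition \ref{lower}. Hence $\operatorname{tr}A^n=o(d^n)$.
\end{proof}

\section{Uniqueness of the measure of maximal entropy}\label{secuniq}

Here we avoid measurable partitions by combining two known ideas: entropy forces volume growth \cite{New}, and measures of maximal entropy are tangent to the pressure \cite{Rue}.

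\begin{prop}\label{isTS}
Every saddle measure $m$ of entropy $\log d$ equals $T\wedge S$ for some invariant current $S$.
\end{prop}

\begin{proof}
The measures $T\wedge S$ with $S$ invariant form a compact convex set. By the Hahn--Banach theorem, it suffices to find, for each smooth $\varphi$ with $|\varphi|\leq1$, an invariant $S$ with $\langle T\wedge S,\varphi\rangle\geq m(\varphi)$. For small $b>0$, put
\[
\varphi_n=\sum_{j<n}\varphi\circ f^j,\quad\rho_n=e^{b\varphi_n},\quad Y_n=\int\rho_n\,\ds\sigma_T,\quad Z_n=d^{-n}\int\rho_n\,f^{n*}\omega\wedge\omega .
\]

\emph{Step 1: a lower bound.}
Let $B_n(x,\delta)$ be the set of points which stay $\delta$-close to the orbit of $x$ at times $0,\dots,n$. For regular $\hx$ and large $n$, the branch of Lemma \ref{branch} sends the centre of $Q$ to $x_0$ and satisfies $|f^jh-x_j|\leq1$ for $j\leq n$. By the Schwarz lemma, $h(\delta Q)\subset B_n(x_0,\delta)$. Since $r$ is tempered and $\Phi_n\circ h=\mathrm{id}$, this ball has $(f^{n*}\omega\wedge\omega)$-mass at least $e^{-o(n)}$.

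By the Brin--Katok theorem \cite{BK}, $\lim_{\delta\to0}\liminf_n-\frac1n\log m(B_n(x,\delta))=\log d$ almost everywhere. Given $\delta'>0$ and $\delta$ small, choose a set of positive measure on which, for all large $n$, the above mass is at least $e^{-n\delta'}$, $m(B_n(x,2\delta))\leq d^{-n}e^{n\delta'}$, and $\varphi_n\geq n(m(\varphi)-\delta')$. A maximal $(n,2\delta)$-separated subset gives at least $c\,d^ne^{-n\delta'}$ disjoint balls $B_n(x,\delta)$, with $c>0$. On each of them $\varphi_n$ varies by $O(n\delta)$. Hence
\begin{equation}\label{pressure}
\liminf_{n\to\infty}\tfrac1n\log Z_n\geq b\,m(\varphi).
\end{equation}

\emph{Step 2: almost invariant currents.}
In this step the constants do not depend on $b$ or $n$. Put
\[
S_n=Y_n^{-1}\Lambda^n(\rho_n\omega),\qquad M_n=\sum_{j\leq n}\|Df^j\|,\qquad I_n=Y_n^{-1}d^{-n}\int\rho_nM_n^2\,\omega^2 .
\]
We have $|\ds\rho_n|\leq Cb\rho_nM_n$ and $|\ddc\rho_n|\leq Cb\rho_nM_n^2$. Write $T=d^{-n}(f^{n*}\omega+\ddc(g\circ f^n))$ and integrate by parts. For smooth $\psi$ this gives
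\begin{equation}\label{twist}
Y_n^{-1}\int\rho_n\,\psi\circ f^n\,\ds\sigma_T=\langle S_n,\psi\omega+g\,\ddc\psi\rangle+O(bI_n).
\end{equation}
Similarly $\langle S_n,\ds\beta\rangle=O(bI_n)$ for each smooth $1$-form $\beta$. Taking $\psi=1$ shows that $S_n$ has mass $Z_n/Y_n=1+O(bI_n)$. On the other hand, $\|Df^j\|^2\omega^2\leq Cf^{j*}\omega\wedge\omega$ and $|\log(\rho_n/\rho_j)|\leq b(n-j)$. Minkowski's inequality then gives
\[
I_n^{1/2}\leq C\sum_{j\leq n}(e^{2b}/d)^{(n-j)/2}(Z_j/Y_j)^{1/2}.
\]
So $I_n\leq C(1+b\max_{j\leq n}I_j)$, and $I_n=O(1)$ when $b$ is small. Thus $S_n$ is closed and of mass $1$ up to $O(b)$. Also,
\[
S_{n+1}=(Y_n/Y_{n+1})\,\Lambda(e^{b\varphi}S_n)=\Lambda S_n+O(b)
\]
in mass. Finally, $e^{b\varphi}\leq1+b\varphi+b^2$ and \eqref{twist} give
\[
\log(Y_{n+1}/Y_n)\leq b\,\langle S_n,\varphi\omega+g\,\ddc\varphi\rangle+O(b^2).
\]
Sum over $n$, and use \eqref{pressure} and $Z_n=O(Y_n)$. A cluster value $S^b$ of the Ces\`aro means of $(S_n)$ satisfies $\langle S^b,\varphi\omega+g\,\ddc\varphi\rangle\geq m(\varphi)-O(b)$. Any cluster value $S$ of $S^b$ as $b\to0$ is an invariant current with $\langle T\wedge S,\varphi\rangle\geq m(\varphi)$.
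\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}(a)]
An invariant probability measure on $\B$ is carried by $\A$, which is disjoint from $J_2$. Its entropy is therefore at most $\log d$, by \cite{dT2} or \cite[Corollary 2.2]{Dinh}. By ergodic decomposition, it is enough to consider an ergodic $m$ of entropy $\log d$. By $(C_3)$ and Proposition \ref{isTS}, $m=T\wedge S$ with $S$ invariant. Lemma \ref{cesaro} with $S_0=S$ gives $S\geq m(\B)T^u=T^u$. The masses are equal, so $S=T^u$ and $m=\nu$.
\end{proof}

\section{Further remarks}

\subsection{The hypotheses}
The proof of Theorem \ref{basin} uses only that $\nu$ is a saddle measure on $\A$ and that the conclusion of Lemma \ref{cesaro} holds for $S_0=\omega$. The latter is immediate if $\Lambda^n\phi\to\langle T,\phi\rangle T^u$ for all test forms $\phi$ on $\B$. So we also obtain the variant \cite[Theorem 5.1]{Dau}. Convergence results of this type for general attracting sets are due to Taflin \cite{Taf}. Daurat also gives a variant of the uniqueness statement in which $(C_3)$ is weakened to allow a zero exponent \cite[Theorem 7.1]{Dau}. It is not needed for Theorem \ref{ergodic}, and we do not treat it.

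\subsection{The mass of the laminar pieces}
In \cite[Section 8.2]{Dau} it is asked whether the laminar pieces of $T$ can capture nearly all of $\nu$ when they are intersected with $T^u$. With intersection defined through potentials, Theorem \ref{restriction} shows that nothing is lost: $(\one_\Lc T)\wedge T^u=\one_\Lc\nu$ for every block.

\end{document}
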